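\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}

\title{A short proof of the classification of fixation\\
for coarsening in two-dimensional slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Damron, Kogan, Newman and Sidoravicius proved that zero-temperature Glauber
dynamics on a slab of thickness $k\ge2$ fixates exactly when $k=2$ (free
boundary) or $k\le3$ (periodic boundary). We give a short, self-contained proof
of the whole classification. The hardest case, periodic thickness three, follows
from a local observation: a column adjacent to two monochromatic columns can be
made monochromatic without raising the energy. One explicit configuration
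settles all the non-fixating cases.
\end{abstract}

\section{Introduction}

Fix $k\ge2$. The slab has sites $\Z^2\times K$, where the set of \emph{levels}
is $K=\{0,\dots,k-1\}$ (free boundary) or $K=\Z/k\Z$ (periodic boundary). A site
$(x,i)$ has four \emph{horizontal} neighbours $(y,i)$, with $\|x-y\|_1=1$, and
the \emph{vertical} neighbours $(x,i\pm1)$ when these exist. In the periodic
slab with $k=2$ the vertical edge is doubled, so the vertical neighbour is
always counted twice. Every site has degree $5$ or $6$. The \emph{column} at
$x\in\Z^2$ is $C_x=\{x\}\times K$.

A configuration assigns a sign $+$ or $-$ to each site. Flipping the sign at $v$
is \emph{legal} if at least half of the neighbours of $v$ disagree with $v$, and
\emph{strict} if more than half do. In the \emph{coarsening dynamics}
$(\sigma_t)_{t\ge0}$, the initial signs are independent, each being $+$ with
probability $p$, and the sites carry independent rate-one Poisson clocks. When
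its clock rings, a site flips with probability $1$ if the flip is strict, with
probability $1/2$ if it is legal but not strict, and otherwise not at all.

\begin{theorem}[Damron, Kogan, Newman, Sidoravicius \cite{D1,D2}]
Let $p\in(0,1)$.
\begin{enumerate}
\item[(a)] For the free slab with $k=2$ and the periodic slabs with $k=2,3$,
almost surely every site flips finitely often.
\item[(b)] For the free slabs with $k\ge3$ and the periodic slabs with $k\ge4$,
almost surely infinitely many sites flip infinitely often, and infinitely many
never flip.
\end{enumerate}
\end{theorem}

\paragraph{Previous proofs.}
To our knowledge the only previous proof is the one in \cite{D1,D2}. The free
case $k=2$ follows from the energy argument of Nanda, Newman and Stein
\cite{NNS}. The periodic case $k=2$ is proved in \cite{D1} by a case analysis
showing that fixation spreads like bootstrap percolation, and again in the
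appendix of \cite{D2} by a different case analysis. The periodic case $k=3$
takes up most of \cite{D2}. There, a planar crossing argument and a study of
minimal recurrent clusters show that fixated columns are monochromatic. A long
analysis of local configurations then shows that neighbours of fixated columns
fixate. Part (b) is proved with nested frozen ``tables'' in \cite{D1}, except
for periodic $k=4$. That case is treated in \cite{D2} by a separate
$14\times11\times4$ pattern whose verification is left to the reader.

\paragraph{What is new.}
The theorem is not new; the proof is. For (a), we do not try to propagate
fixation from column to column. We propagate the property that a column
\emph{can be made} monochromatic by legal flips, whether or not it would stay
so. This needs only the two-case Lemma~\ref{local}. It treats $k=2$ and $k=3$
together, and it replaces both the crossing argument and the case analysis of
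\cite{D2}. For (b), we give a single configuration, with a complete
verification, that works for every relevant $k$ and both boundary conditions.

The other ingredients are known, and we include their proofs.
Lemma~\ref{energy} is from \cite{NNS}, and Lemma~\ref{limit} is a form of the
recurrence principle used in \cite{D1,D2}. Lemma~\ref{boot} is the argument of
Straley and van Enter \cite{vE}; using frozen blocks as its seeds is an idea
from \cite{D1}. The mechanism in (b), a row of sites ``blinking'' between two
frozen sets, is that of \cite{D1,D2}; see also \cite{SKR}.

We quote three textbook facts.
\begin{itemize}
\item An i.i.d.\ field is ergodic under every nonzero shift.
\item Harris' inequality: under a product measure, increasing events $A_n$
satisfy $\PP(\bigcap A_n)\ge\prod\PP(A_n)$.
\item L\'evy's Borel--Cantelli lemma: if $(\mathcal F_n)$ is a filtration and
$A_n\in\mathcal F_n$, then almost surely on
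$\{\sum_n\PP(A_{n+1}\mid\mathcal F_n)=\infty\}$ infinitely many $A_n$ occur.
\end{itemize}
Spatial intervals always consist of integers.

\section{Limit configurations}

\begin{lemma}\label{energy}
Almost surely every site makes finitely many strict flips.
\end{lemma}

\begin{proof}
Let $E_x$ be the set of edges that lie within $C_x$ or join $C_x$ to
$C_{x+(1,0)}$ or $C_{x+(0,1)}$. These sets partition the edges, and
$|E_x|\le3k$. Fix $t$. Let $D(y,x)$ be the net decrease in the number of
disagreeing edges of $E_x$ caused by flips in $C_y$ up to time $t$. It vanishes
if $\|x-y\|_1>1$, and it is integrable because each flip affects at most six
edges.

No legal flip increases the number of disagreeing edges at the flipped site, and
a strict flip decreases it. So, by translation invariance, the number $N_t$ of
strict flips in $C_0$ up to time $t$ satisfies
\[
\E N_t\le\sum_x\E D(0,x)=\sum_x\E D(-x,0)\le3k.
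\]
The last step holds because $\sum_xD(-x,0)$ is the total net decrease in $E_0$.
Let $t\to\infty$.
\end{proof}

Let $\cL$ be the random set of subsequential limits of $\sigma_t$ as
$t\to\infty$, in the product topology. By compactness, $\cL$ is nonempty, and a
pattern on a finite set of sites occurs at arbitrarily large times if and only
if it occurs in some member of $\cL$.

\begin{lemma}\label{limit}
Almost surely, $\cL$ is closed under legal flips, and no member of $\cL$ admits
a strict flip.
\end{lemma}

\begin{proof}
Fix a site $v$, a finite set $\Lambda$ containing $v$ and its neighbours, and a
pattern $\xi$ on $\Lambda$ in which flipping $v$ is legal. Suppose that $\xi$ is
present just after a clock ring in $\Lambda$. Given the past, with probability
at least $1/(2|\Lambda|)$ the next ring in $\Lambda$ flips $v$. By L\'evy's
lemma, almost surely, if $\xi$ occurs at arbitrarily large times, then $v$ flips
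from the pattern $\xi$ at arbitrarily large times. This holds simultaneously for
the countably many triples $(v,\Lambda,\xi)$.

Now suppose that flipping $v$ is legal in $\eta\in\cL$. Taking
$\xi=\eta|_\Lambda$ for larger and larger $\Lambda$ shows that the flipped
configuration is in $\cL$. If the flip were strict, then $v$ would make
infinitely many strict flips, contrary to Lemma~\ref{energy}.
\end{proof}

Call a finite set of sites \emph{stable} if each of its sites has at most two
neighbours outside the set. If a stable set initially has a single sign, then
none of its sites ever flips, since the first such flip would be illegal. A
\emph{pillar} $(x+\{0,1\}^2)\times K$ is stable.

\section{Fixation}

Call $x\in\Z^2$ a \emph{seed} if the pillar $(x+\{0,1\}^2)\times K$ is initially
all $+$. The column of a seed is all $+$ in every member of $\cL$. For
$U\subset\Z^2$, say that $y$ is \emph{infected within $U$} if it belongs to a
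finite list of distinct points of $U$, each of which is a seed or is adjacent to
two earlier points of the list. Such lists can be merged by concatenating them
and deleting repetitions. In particular, a point of $U$ with two infected
neighbours is infected. A \emph{quadrant} is a translate of $[0,\infty)^2$ or of
one of its rotations by multiples of $90^\circ$.

\begin{lemma}\label{boot}
Almost surely, every point of every quadrant is infected within that quadrant.
\end{lemma}

\begin{proof}
By symmetry and countability it suffices to treat $U=[0,\infty)^2$. All segments
and half-lines below are parallel to an axis. Alternate points of a segment have
disjoint pillars, so a segment of $n$ points contains no seed with probability
at most $a^n$, where $a=(1-p^{4k})^{1/2}<1$. In particular, almost surely every
half-line contains a seed. We use the following growth rule.
\begin{quote}
If a segment or half-line is infected, and its translate by one step sideways
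lies in $U$ and contains a seed, then that translate is infected.
\end{quote}
Indeed, the infection spreads along the translate from the seed.

For $m\ge0$, let $G_m$ be the event that, for every $n\ge1$, each of the
segments
\[
[m,m+n)\times\{m+n\},\qquad \{m+n\}\times[m,m+n)
\]
contains a seed. By Harris' inequality, $\PP(G_m)\ge\prod_{n\ge1}(1-a^n)^2>0$.
By ergodicity under the shift by $(1,1)$, almost surely some $G_m$ occurs.

On $G_m$, the point $(m,m)$ is adjacent to two seeds, so it is infected. If the
square $[m,m+n)^2$ is infected, then so are the two displayed segments, and then
so is the corner $(m+n,m+n)$. By induction $[m,\infty)^2$ is infected. The
growth rule now infects the half-lines $[m,\infty)\times\{j\}$ for
$j=m-1,\dots,0$, and then the half-lines $\{j\}\times[0,\infty)$ for
$j=m-1,\dots,0$.
\end{proof}

A column is \emph{monochromatic} if all its signs agree, and \emph{mixed}
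otherwise. The next lemma is the only place where $k\le3$ is used for periodic
slabs.

\begin{lemma}\label{local}
In the periodic slab with $k\in\{2,3\}$, let $C$ be a mixed column adjacent to
two monochromatic columns. Then $C$ can be made monochromatic by legal flips
within $C$. If the two columns have the same sign, this can be done so that the
last flip is strict.
\end{lemma}

\begin{proof}
All degrees are $6$, so a flip is legal with three disagreeing neighbours and
strict with four.

Suppose that the two columns have opposite signs. Since $k\le3$, some site of
$C$ disagrees with all the other sites of $C$. It disagrees with both vertical
neighbours and with one of the two columns. Flip it.

Suppose that the two columns have the same sign, say $+$. Flip the $-$ sites of
$C$ one at a time. Each has two horizontal $+$ neighbours. Each also has a
vertical $+$ neighbour, since $C$ contains a $+$ site and any two sites of $C$
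are adjacent. At the last flip, both vertical neighbours are $+$.
\end{proof}

\begin{proof}[Proof of part (a)]
In the free slab with $k=2$ all degrees are $5$. So every legal flip is strict,
and Lemma~\ref{energy} applies.

For the periodic slabs with $k=2,3$, fix a realization for which the conclusions
of Lemmas~\ref{limit} and~\ref{boot} hold. Suppose that some column $C_x$ is
mixed in some $\eta\in\cL$. Each neighbour of $x$ lies in a quadrant that does
not contain $x$. So there is a list $y_1,\dots,y_n$ of distinct points of
$\Z^2\setminus\{x\}$, including the four neighbours of $x$, in which each point
is a seed or is adjacent to two earlier points.

Starting from $\eta$, make $C_{y_1},\dots,C_{y_n}$ monochromatic in this order.
If $C_{y_j}$ is already monochromatic, as it is when $y_j$ is a seed, do
nothing. Otherwise apply Lemma~\ref{local}, which changes no other column. At
the end $C_x$ is still mixed, and its four adjacent columns are monochromatic.
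Two of them have the same sign, so by Lemma~\ref{local} we can continue with
legal flips ending in a strict one. This contradicts Lemma~\ref{limit}.

Thus no member of $\cL$ has a mixed column, so each column is monochromatic at
all sufficiently large times. Sites flip one at a time, and a flip in a
monochromatic column makes it mixed. Hence each column eventually stops
flipping.
\end{proof}

\section{Non-fixation}

Now let the slab be free with $k\ge3$ or periodic with $k\ge4$. We construct
disjoint stable sets $P$ and $M$ that trap a blinking site. In the free case,
sites at level $-1$ are simply omitted from the definitions. In the periodic
case, the levels $-1,0,1,2$ are distinct because $k\ge4$.

In $\Z^2$, take a letter T and a rectangle:
\[
T=\bigl([-5,5]\times[2,3]\bigr)\cup\bigl([0,1]\times[-7,3]\bigr),
\qquad R=[-1,1]\times[-3,3].
\]
Let $F$ be the union of the six $2\times2$ squares at the three ends of $T$ and
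the three ends of $-T=\{-x:x\in T\}$. Define
\begin{align*}
P&=\bigl(T\times\{0,1\}\bigr)\cup\bigl((-T)\times\{-1,0\}\bigr)
   \cup\bigl(F\times K\bigr),\\
Q&=P\cup\bigl(R\times\{-1,0,1\}\bigr),\\
M&=\bigl([-9,9]^2\times K\bigr)\setminus Q.
\end{align*}
Thus $Q$ is a box with six short arms, each ending in a pillar; see
Figure~\ref{fig}.

\begin{figure}[ht]
\[
\begin{array}{r|ccccccccccc}
 7&\cdot&\cdot&\cdot&\cdot&F&F&\cdot&\cdot&\cdot&\cdot&\cdot\\
 6&\cdot&\cdot&\cdot&\cdot&F&F&\cdot&\cdot&\cdot&\cdot&\cdot\\
 5&\cdot&\cdot&\cdot&\cdot&d&d&\cdot&\cdot&\cdot&\cdot&\cdot\\
 4&\cdot&\cdot&\cdot&\cdot&d&d&\cdot&\cdot&\cdot&\cdot&\cdot\\
 3&F&F&u&u&R&R&R&u&u&F&F\\
 2&F&F&u&u&R&R&R&u&u&F&F\\
 1&\cdot&\cdot&\cdot&\cdot&R&R&R&\cdot&\cdot&\cdot&\cdot\\
 0&\cdot&\cdot&\cdot&\cdot&R&R&R&\cdot&\cdot&\cdot&\cdot\\
-1&\cdot&\cdot&\cdot&\cdot&R&R&R&\cdot&\cdot&\cdot&\cdot\\
-2&F&F&d&d&R&R&R&d&d&F&F\\
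-3&F&F&d&d&\boxed{R}&R&R&d&d&F&F\\
-4&\cdot&\cdot&\cdot&\cdot&\cdot&u&u&\cdot&\cdot&\cdot&\cdot\\
-5&\cdot&\cdot&\cdot&\cdot&\cdot&u&u&\cdot&\cdot&\cdot&\cdot\\
-6&\cdot&\cdot&\cdot&\cdot&\cdot&F&F&\cdot&\cdot&\cdot&\cdot\\
-7&\cdot&\cdot&\cdot&\cdot&\cdot&F&F&\cdot&\cdot&\cdot&\cdot\\ \hline
  &-5&-4&-3&-2&-1&0&1&2&3&4&5
\end{array}
\qquad
\begin{array}{c|l}
\text{mark}&\text{levels in }Q\\ \hline
F&\text{all}\\
R&-1,0,1\\
u&0,1\\
d&-1,0\\
\cdot&\text{none}
\end{array}
\]
\caption{The set $Q$ seen from above. The points of $[-9,9]^2$ not shown are all
dots. The site at level $1$ of the boxed column flips infinitely often.}
\label{fig}
\end{figure}

\begin{lemma}\label{stable}
The disjoint sets $P$ and $M$ are stable.
\end{lemma}

\begin{proof}
The set $F\times K$ is a union of pillars. Each point of $T\setminus F$ has at
least three neighbours in $T$. So a site of $(T\setminus F)\times\{0,1\}$ has at
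most one horizontal and one vertical neighbour outside $P$. The same argument
applies to $-T$. Hence $P$ is stable.

Now let $(x,i)\in M$. There are three possibilities for the mark of $x$.
\begin{itemize}
\item \emph{A dot.} Then $x$ lies in a $2\times2$ square of dots in $[-9,9]^2$,
so $(x,i)$ lies in a pillar contained in $M$.
\item \emph{$R$.} Then $i\notin\{-1,0,1\}$, so $Q$ meets level $i$ only above
$F$. No point of $R$ is adjacent to $F$, so all four horizontal neighbours of
$(x,i)$ are in $M$.
\item \emph{$u$ or $d$.} Two neighbours of $x$ have the same mark as $x$, and a
third is a dot. So at least three horizontal neighbours of $(x,i)$ are in $M$.
Also, $Q\cap C_x$ lies in two consecutive levels, so it contains at most one
vertical neighbour of $(x,i)$. (In the periodic case this uses $k\ge4$.)
\end{itemize}
In each case at most two neighbours of $(x,i)$ lie outside $M$.
\end{proof}

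\begin{proof}[Proof of part (b)]
Work on the almost sure event of Lemma~\ref{limit}. Suppose that initially $P$
is all $+$ and $M$ is all $-$. By Lemma~\ref{stable} these sites never flip, so
they have the same signs in every member of $\cL$.

Put $v_j=(-1,j,1)$, so that $v_2\in P$. For $-3\le j\le1$, the site $v_j$ is
adjacent to $v_{j+1}$ and to the two sites $(0,j,1)$ and $(-1,j,0)$ of $P$.
Starting from any member of $\cL$, we can therefore make
$v_1,v_0,\dots,v_{-3}$ equal to $+$, in this order, by legal flips. The other
three neighbours of $v_{-3}$,
\[
(-2,-3,1),\qquad(-1,-4,1),\qquad(-1,-3,2),
\]
lie in $M$, so it is then legal to flip $v_{-3}$ to $-$. By Lemma~\ref{limit},
both signs at $v_{-3}$ occur in $\cL$. Hence $v_{-3}$ flips infinitely often.

The initial condition prescribes finitely many signs, so it has positive
probability. Its translates by $19\Z^2$ involve disjoint sets of sites and are
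therefore independent. Almost surely infinitely many of them occur. Each gives a
site that flips infinitely often and sites that never flip.
\end{proof}

\end{document}
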